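\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thrm}{Theorem}
\newtheorem*{corllr}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sphere}{\mathbb S}
\newcommand{\uin}{\mathbb I}
\newcommand{\e}{\operatorname{e-dim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\claim}[2]{\par\medskip{\em Claim $#1$. #2}\par\medskip}

\begin{document}

\title[The Hurewicz formula for extension dimension]
{The Hurewicz formula for extension dimension without finite-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a closed map of paracompact spaces and let $K$, $L$ be arbitrary $CW$-complexes. We prove that $\e X\leq K\wedge L$ whenever $\e Y\leq L$ and all fibers of $f$ have extension dimension $\leq K$. For finite $K$ and $L$ this bound is the best possible. We also remove, for metrizable spaces and for perfect maps, the $C$-space assumption from the Hurewicz theorem of Brodsky and Chigogidze.
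\end{abstract}

\maketitle

\section{Introduction}

For a closed map $f\colon X\to Y$ of metrizable spaces, the Hurewicz formula bounds $\dim X$ by $\dim f+\dim Y$, where $\dim f$ is the supremum of the dimensions of the fibers. Our subject is the counterpart of this formula for extension dimension (definitions are recalled in Section \ref{S:smash}). Write $\e f\leq K$ if $\e f^{-1}(y)\leq K$ for all $y\in Y$. Since $\dim X\leq n$ means $\e X\leq\sphere^n$, and $\sphere^n\wedge\sphere^m=\sphere^{n+m}$, the natural statement is
\begin{equation}\label{E:main}
\e f\leq K\ \text{ and }\ \e Y\leq L\quad\Longrightarrow\quad\e X\leq K\wedge L.
\end{equation}

For compacta, the case $K=\sphere^0$ is the theorem of Dranishnikov and Uspenskij \cite{du} on light maps. Dranishnikov and Dydak \cite{dd} proved \eqref{E:main} for the projection of a product of finite-dimensional compacta. Following work of Dranishnikov, Repov\v{s} and \v{S}\v{c}epin \cite{drs}, Chigogidze and Valov \cite{cv} showed that, for closed maps of metrizable spaces, $\e X\leq M$ if $\dim Y\leq m$ and $\e(\uin^m\times f^{-1}(y))\leq M$ for all $y$. This gives \eqref{E:main} for $L=\sphere^m$.

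The strongest subsequent results known to us are the following two. Levin and Lewis \cite[Theorems 1.6 and 5.2]{ll} proved that for compacta the hypotheses of \eqref{E:main} imply $\e(X\times\uin)\leq\Sigma(K\wedge L)$, and they deduced \eqref{E:main} for finite-dimensional $X$. Their deduction passes through cohomological dimension, which does not determine the extension dimension of an infinite-dimensional compactum. Brodsky and Chigogidze \cite{bc} replaced the condition $\dim Y\leq m$ of \cite{cv} by $\e Y\leq L$ with $L$ finite, and the cube $\uin^m$ by all compacta of extension dimension $\leq L$. They assume that $Y$ is a $C$-space.

We prove \eqref{E:main} with no assumption of finite-dimensionality, compactness, countability or property $C$. In this introduction the results are stated for metrizable spaces; the paracompact versions are Theorem \ref{T:smash}, Corollary \ref{C:cube} and Theorem \ref{T:finite}.

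\begin{thrm}
Let $f\colon X\to Y$ be a closed map of metrizable spaces and let $K$, $L$ be $CW$-complexes. If $\e f\leq K$ and $\e Y\leq L$, then $\e X\leq K\wedge L$.
\end{thrm}

In particular, the product theorem of \cite{dd} holds for all compacta. The theorem of \cite{cv} quoted above also follows, and so does the statement obtained from it by exchanging base and fiber. The latter was known when $Y$ is finite-dimensional or a $C$-space \cite{du}, \cite{tv}.

\begin{corllr}
If $f\colon X\to Y$ is a closed map of metrizable spaces, $\dim f\leq m$ and $\e(\uin^m\times Y)\leq M$, then $\e X\leq M$.
\end{corllr}

The proof has two steps. We first extend the Levin--Lewis inequality to closed maps of paracompact spaces. Then we cancel the suspension. This step (Lemma \ref{L:james}) uses the two factors of $K\wedge L$ separately and makes no use of cohomology.

Section \ref{S:finite} is concerned with optimal bounds. When $L$ is finite, it turns out that every bound which is valid for products is valid for maps. In other words, property $C$ is not needed in the theorem of Brodsky and Chigogidze.

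\begin{thrm}
Let $f\colon X\to Y$ be a closed map of metrizable spaces, where $\e Y\leq L$ for a finite complex $L$. If $M$ is a $CW$-complex such that $\e(Z\times f^{-1}(y))\leq M$ for all $y\in Y$ and all compacta $Z$ with $\e Z\leq L$, then $\e X\leq M$.
\end{thrm}

If $K$ is finite as well, then the bound $K\wedge L$ cannot be improved even for products of compacta (Theorem \ref{T:sharp}). Examples at the end of the paper show that the last two results fail without their finiteness assumptions. We do not consider the non-paracompact $k$-spaces admitted in \cite{cv} and \cite{bc}, nor targets which do not have the homotopy type of a $CW$-complex.

\section{Hurewicz's theorem and smash products}\label{S:smash}

Spaces are Hausdorff, maps are continuous, and a compactum is a compact metrizable space. A complex is a nonempty $CW$-complex with a base vertex. Products, joins and smash products of complexes carry the $CW$-topology. $\Map$ and $\Map_*$ denote the compactly generated spaces of free and of pointed maps.

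Let $X$ be paracompact and let $K$ have the homotopy type of a complex. As in \cite{dy2}, $\e X\leq K$ means that every map $A\to K$, with $A\subset X$ closed, is homotopic to a map which extends over $X$. If $X$ is metrizable or compact and $K$ is a complex, this is the usual condition $K\in AE(X)$.

A map is \emph{locally compact} if each point has a neighborhood whose image lies in a compact set. We use the following results of Dydak \cite[2.6, 2.10--2.13]{dy2}. Every map into a space of the homotopy type of a complex is homotopic to a locally compact one. A locally compact map from a closed subset of a paracompact space $X$ into a complex has a locally compact extension over a neighborhood, and it has one over $X$ if it extends over $X$ up to homotopy. The homotopy extension theorem holds for locally compact maps. Accordingly, {\em in extension problems all maps and homotopies into complexes are taken to be locally compact}. This property is preserved by pasting along locally finite closed covers.

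Suppose $\{U_\alpha\}$ is a locally finite open cover of a paracompact space $Y$, and $\{\rho_\alpha\}$ is a partition of unity with closed supports in the sets $U_\alpha$. For a finite set $\sigma$ of indices we put
\[
Y_\sigma=\Big\{y\in Y:\sum_{\alpha\in\sigma}\rho_\alpha(y)=1\Big\}.
\]
These sets are closed, $Y_\sigma\cap Y_\tau=Y_{\sigma\cap\tau}$, and $Y_\sigma$ is a neighborhood of $y$ when $\sigma=\{\alpha:y\in U_\alpha\}$. Induction over such sets, as in \cite{dy2}, will be used several times.

We also need nullification \cite{bo}, \cite{fa}. Given a complex $W$, a space $R$ is \emph{$W$-null} if all maps $\Sigma^iW\to R$, $i\geq0$, are null-homotopic. Equivalently, $\Map_*(W,R)$ is weakly contractible for every base point of $R$. Every complex $N$ lies in a $W$-null complex $P_WN$, obtained from $N$ by attaching a transfinite sequence of cones over the complexes $\Sigma^iW$. Maps from $N$ into $W$-null spaces extend over $P_WN$, uniquely up to homotopy. We call $N$ \emph{$W$-acyclic} if $P_WN$ is contractible or, equivalently, if all maps from $N$ into $W$-null spaces are null-homotopic. For connected $W$ and $N$ there is an equivalence \cite[3.A.1]{fa}
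\begin{equation}\label{E:loop}
P_W\Omega N\simeq\Omega P_{\Sigma W}N.
\end{equation}

\begin{lem}\label{L:compress}
Let $X$ be paracompact with $\e X\leq W$, let $A\subset X$ be closed and let $v\colon X\to P_WN$ be a map. Then every homotopy of $v|A$ ending in $N$ extends to a homotopy of $v$ ending in $N$. Consequently, $\e X\leq N$ if and only if $\e X\leq P_WN$. In particular, $\e X\leq N$ for every $W$-acyclic $N$.
\end{lem}

\begin{proof}
Call a $CW$-pair $(R,N)$ \emph{compressible} if, for all closed $A\subset B\subset X$, every map $(B,A)\to(R,N)$ is homotopic rel $A$ to a map into $N$. For such a pair and any $v\colon B\to R$, a homotopy of $v|A$ ending in $N$ extends to a homotopy of $v$ ending in $N$. Indeed, extend the homotopy over $B$, follow it by a compression rel $A$, and remove the stationary part over $A$ by the homotopy extension theorem for $(B\times\uin,A\times\uin\cup B\times\partial\uin)$. So we must show that $(P_WN,N)$ is compressible.

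Suppose first that $R$ results from attaching to $N$ one cone over a complex $V$ with $\e X\leq V$. Let $C$ be the closed half of the cone containing the vertex, and let $V'\cong V$ be its base. Given $v\colon(B,A)\to(R,N)$, extend $v|v^{-1}(V')$ to a map $v^{-1}(C)\to V'$. Since $C$ is contractible, this map is homotopic in $C$ to $v|v^{-1}(C)$ rel $v^{-1}(V')$. Thus $v$ can be deformed rel $A$ off the vertex, and then radially into $N$. Hence $(R,N)$ is compressible. When $N$ is a point, this says that all maps from closed subsets of $X$ into $\Sigma V$ are null-homotopic. It follows that $\e X\leq\Sigma^iW$ for all $i$.

Let $N_\gamma$ be the stages of the construction of $P_WN$. We show by induction that each $(N_\gamma,N)$ is compressible. The successor step has just been done. Let $\lambda$ be a limit ordinal and $v\colon(B,A)\to(N_\lambda,N)$ a map. Choose a locally finite open cover $\{U_\alpha\}$ of $B$ with $v(U_\alpha)\subset N_{\gamma(\alpha)}$, $\gamma(\alpha)<\lambda$. Then $v(B_\sigma)\subset N_{\gamma(\sigma)}$, where $\gamma(\sigma)=\max_{\alpha\in\sigma}\gamma(\alpha)$. By the first paragraph and induction on the cardinality of $\sigma$, there are homotopies of $v|B_\sigma$ in $N_{\gamma(\sigma)}$ which end in $N$, are stationary on $A\cap B_\sigma$, and extend those already chosen on the sets $B_\tau$, $\tau\subsetneq\sigma$. Together they compress $v$.

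Finally, a map $A\to N$ which extends to $X\to P_WN$ also extends to $X\to N$, and every map $A\to P_WN$ is homotopic to a map into $N$. This gives the remaining assertions.
\end{proof}

We say that a subspace \emph{splits} with respect to a cover $\omega$ if it is a union of disjoint relatively open sets, each contained in a member of $\omega$. The next lemma is an approximate form of the Dranishnikov--Uspenskij theorem \cite{du}.

\begin{lem}\label{L:light}
Let $p\colon V\to Y$ be a closed map of paracompact spaces, $L$ a simplicial complex with $\e Y\leq L$, and $g\colon A\to L$ a map of a closed set $A\subset V$. Let $\omega$ be an open cover of $V$ such that each $g(O\cap A)$, $O\in\omega$, lies in the open star of a vertex. If all fibers of $p$ split with respect to $\omega$, then $g$ extends over $V$.
\end{lem}

\begin{proof}
Since $V$ is collectionwise normal and $p$ is closed, $Y$ has a locally finite open cover $\{U_\alpha\}$ such that each $p^{-1}(U_\alpha)$ is a union of disjoint open sets $V_{\alpha j}$ refining $\omega$. Fix a partition of unity $\{\rho_\alpha\}$ as above, and vertices $v_{\alpha j}$ of $L$ whose open stars contain $g(V_{\alpha j}\cap A)$. A simplex $s$ of the nerve of $\{V_{\alpha j}\}$ is a finite set of pairs $(\alpha,j)$, and it projects bijectively onto a set $\bar s$ of indices $\alpha$.

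We define maps $h_s\colon Y_{\bar s}\to L$ such that $h_s$ extends $h_t$ for $t\subset s$. If the sets $V_{\alpha j}$, $(\alpha,j)\in s$, have a common point in $A$, put $h_s(y)=\sum_{(\alpha,j)\in s}\rho_\alpha(y)v_{\alpha j}$. These simplices form a subcomplex. The others are treated by induction on dimension: the maps $h_t$, $t\subsetneq s$, agree on the intersections of their domains, and their union extends over $Y_{\bar s}$ because $\e Y\leq L$.

For $x\in V$ put $s(x)=\{(\alpha,j):x\in V_{\alpha j}\}$ and $h(x)=h_{s(x)}(p(x))$. If $x$ is close to $x_0$ and $s=s(x_0)$, then $s\subset s(x)$ and $p(x)\in Y_{\bar s}$, so $h(x)=h_s(p(x))$. Hence $h$ is continuous and locally compact. For $x\in A$ the point $h(x)$ lies in the smallest simplex containing $g(x)$. So $h|A$ is homotopic to $g$.
\end{proof}

For compacta, the following proposition is \cite[Theorem 5.2]{ll}, where it is proved by means of Bing and Krasinkiewicz maps. We cut the fibers along graphs of functions instead. The idea of placing different parts of $Y$ at different heights comes from Sternfeld's construction reproduced in \cite[Proposition 4.1]{ll}. The passage to the join follows Dydak's union theorem \cite{dy1}.

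\begin{pro}\label{P:join}
Let $f\colon X\to Y$ be a closed map of paracompact spaces with $\e f\leq K$ and $\e Y\leq L$. Then $\e(X\times\uin)\leq K*L$.
\end{pro}

\begin{proof}
The space $T=X\times\uin$ is paracompact, and the map $p\colon T\to Y$, $p(x,t)=f(x)$, is closed.

\claim{1}{Let $\omega$ be an open cover of $T$ and $u\colon B\to K$ a map of a closed set $B\subset T$. There is a closed set $S\subset T$ such that $u$ extends over $B\cup S$ and every $p^{-1}(y)\setminus S$ splits with respect to $\omega$.}

Choose a locally finite open cover $\{G_i\}$ of $X$ and positive integers $n_i$ such that $G_i\times J$ lies in a member of $\omega$ for each interval $J\subset\uin$ of length $\leq4/n_i$. Take functions $\phi_i\colon X\to[-2,1]$, equal to $-2$ off $G_i$, such that the sets $\phi_i^{-1}(1)$ cover $X$. For $\beta=(i,k)$, $k=0,\dots,n_i$, put
\[
d_\beta(x,t)=|n_it-k|-\phi_i(x).
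\]
The sets $\{d_\beta<0\}$ cover $T$, and the sets $\{d_\beta\leq1\}$ form a locally finite family refining $\omega$.

Well-order the indices $\beta$. We construct closed sets $S_\beta\subset\{d_\beta\leq1\}$ and extend $u$ over them successively. By local finiteness, before step $\beta$ we have a map, still called $u$, on the closed set $B_\beta=B\cup\bigcup_{\gamma<\beta}S_\gamma$.

For $y\in Y$, the set $\{d_\beta=0\}\cap p^{-1}(y)$ is a union of two closed sets, each homeomorphic to a closed subset of $f^{-1}(y)$. Hence $u$ extends to a map $u_y\colon O_y\to K$, where $O_y$ is an open neighborhood of the union of this set with $B_\beta$. Since $p$ is closed, $y$ has a neighborhood $U_y$ with $\{d_\beta=0\}\cap p^{-1}(U_y)\subset O_y$. Take a closed cover $\{C_\alpha\}$ of $Y$ which is both locally finite and $\sigma$-discrete, with $C_\alpha\subset U_{y(\alpha)}$. Choose positive integers $n(\alpha)$ such that $n(\alpha)\neq n(\alpha')$ whenever $\alpha\neq\alpha'$ and $C_\alpha\cap C_{\alpha'}\neq\emptyset$.

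The set $D=\bigcup_\alpha\big(p^{-1}(C_\alpha)\setminus O_{y(\alpha)}\big)$ is closed and misses $\{d_\beta=0\}$. As $\uin$ is compact, the function
\[
\mu(x)=\min\big(\{1\}\cup\{|d_\beta(x,t)|:(x,t)\in D\}\big)
\]
is positive and lower semi-continuous. So there is a continuous function $\eta$ on $X$ with $0<\eta<\mu$. The closed sets
\[
S_{\beta\alpha}=\{(x,t)\in p^{-1}(C_\alpha):d_\beta(x,t)=\eta(x)/n(\alpha)\}
\]
are pairwise disjoint, form a locally finite family, and satisfy $S_{\beta\alpha}\subset O_{y(\alpha)}$. Let $S_\beta$ be their union, and extend $u$ by $u_{y(\alpha)}$ on $S_{\beta\alpha}$. This completes step $\beta$.

Put $S=\bigcup_\beta S_\beta$ and fix $y\in Y$. For each $\beta$, in the notation of step $\beta$, choose $\alpha$ with $y\in C_\alpha$ and let
\[
H_\beta=\{(x,t)\in p^{-1}(y)\setminus S:d_\beta(x,t)<\eta(x)/n(\alpha)\}.
\]
These sets are open and closed in $p^{-1}(y)\setminus S$, and they form a locally finite cover of it refining $\omega$. The sets $H_\beta\setminus\bigcup_{\gamma<\beta}H_\gamma$ give the required splitting.

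\claim{2}{Every map $g\colon A\to K*L$ of a closed set $A\subset T$ extends over $T$.}

We may assume that $L$ is simplicial. In join coordinates $g=(1-\theta)g_K+\theta g_L$, where $\theta\colon A\to\uin$, $g_K\colon\{\theta<1\}\to K$ and $g_L\colon\{\theta>0\}\to L$. Let $A_K=\{\theta\leq2/3\}$ and $A_L=\{\theta\geq1/3\}$. Choose an open cover $\omega$ of $T$ such that each $g_L(O\cap A_L)$, $O\in\omega$, lies in the open star of a vertex.

Apply Claim 1 to $g_K|A_K$. We get a set $S$ and an extension $h_K\colon U\to K$ of $g_K|A_K$ over an open set $U\supset A_K\cup S$. Let $V=T\setminus U$. By Lemma \ref{L:light}, applied to $p|V$, the map $g_L|(A_L\cap V)$ extends over $V$. Hence $g_L|A_L$ has an extension $h_L\colon U'\to L$ over an open set $U'\supset A_L\cup V$.

The closed sets $(T\setminus U')\cup\{\theta\leq1/3\}$ and $V\cup\{\theta\geq2/3\}$ are disjoint. Let $\lambda\colon T\to\uin$ be $0$ near the first and $1$ near the second. Then $h=(1-\lambda)h_K+\lambda h_L$ maps $T$ into $K*L$, and $h|A=(1-\lambda)g_K+\lambda g_L$. The linear homotopy from $\lambda|A$ to $\theta$ joins $h|A$ to $g$.
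\end{proof}

Now we come to the lemma which removes the suspension. Let $JN=\bigcup_nJ_nN$ be the James reduced product of a connected complex $N$, so that $J_1N=N$. The natural map $JN\to\Omega\Sigma N$ is a homotopy equivalence \cite{ja}. The proof below is in the spirit of Bousfield's key lemma \cite{bo}, which extends maps over infinite symmetric products when a whole space of pointed maps is homotopically discrete. Here only the component of the constant map is known to be contractible, and we must arrange to stay in it.

\begin{lem}\label{L:james}
If $K$ and $L$ are connected complexes and $N=K\wedge L$, then $N$ is $JN$-acyclic.
\end{lem}

\begin{proof}
Let $R$ be a connected $JN$-null complex. It suffices to show that every map $N\to R$ extends over $JN$, for then it is null-homotopic. A subscript $0$ will denote the component of the constant maps.

\claim{1}{The restriction map $r\colon\Map(K\times L,R)_0\to\Map(K\vee L,R)_0$ is a Serre fibration and a weak equivalence.}

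The map $r$ is a Serre fibration whose fiber over a constant map is a union of components of $\Map_*(N,R)$. Since $\Sigma N$ is a homotopy retract of $\Sigma JN$, the groups $\pi_i\Map_*(N,R)$, based at the constant map, vanish for $i\geq1$. So $r$ is injective on homotopy groups. The evaluation $\Map(K\vee L,R)\to R$ has a section given by the constant maps, and its fiber is $\Map_*(K,R)\times\Map_*(L,R)$. Thus each homotopy group of $\Map(K\vee L,R)_0$ is generated by the images of those of $R$, $\Map_*(K,R)$ and $\Map_*(L,R)$. All three lift through $r$, the last two by means of the projections of $K\times L$.

\claim{2}{For $n\geq2$, every map $v\colon J_{n-1}N\to R$ extends over $J_nN$.}

Consider the quotient map
\[
q\colon(K\times L)^n\to J_nN,\qquad q(k_1,l_1,\dots,k_n,l_n)=(k_1\wedge l_1)\cdots(k_n\wedge l_n).
\]
Let $\Phi$ be the set of points having a base point among their $2n$ coordinates. Then $J_nN$ is obtained by attaching $(K\times L)^n$ to $J_{n-1}N$ along $q|\Phi$. So we have to extend $vq|\Phi$ over $(K\times L)^n$.

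We pair the coordinate $k_1$ with $l_2$, rather than with $l_1$. That is, we write $(K\times L)^n=(K\times L)\times Q$, where the first factor carries $(k_1,l_2)$ and $Q$ carries the other $2n-2$ coordinates. Let $\Psi\subset Q$ be the set of points having a base point among their coordinates. Then
\[
\Phi=\big((K\times L)\times\Psi\big)\cup\big((K\vee L)\times Q\big).
\]
Hence $vq|\Phi$ amounts to two compatible maps
\[
a\colon\Psi\to\Map(K\times L,R),\qquad b\colon Q\to\Map(K\vee L,R).
\]
At the base point of $Q$ the values of $a$ and $b$ are constant maps, because $q(k_1,*,*,l_2,*,\dots,*)=*$. Both $Q$ and $\Psi$ are connected. So $a$ and $b$ take values in the components of the constant maps. By Claim 1, $b$ has a lift through $r$ extending $a$, and this lift is the required extension of $vq|\Phi$.

The lemma follows from Claim 2 by induction on $n$.
\end{proof}

\begin{thm}\label{T:smash}
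Let $f\colon X\to Y$ be a closed map of paracompact spaces and let $K$, $L$ be complexes. If $\e f\leq K$ and $\e Y\leq L$, then $\e X\leq K\wedge L$.
\end{thm}

\begin{proof}
Suppose first that $K$ and $L$ are connected, and let $N=K\wedge L$. Since $K*L\simeq\Sigma N$, Proposition \ref{P:join} gives $\e(X\times\uin)\leq\Sigma N$. Let $A\subset X$ be closed and $u\colon A\to JN$ a map. The composition $A\to JN\to\Omega\Sigma N$ is adjoint to a locally compact map $A\times\uin\to\Sigma N$. Extend it by the base point over $X\times\partial\uin$, and then over $X\times\uin$. The adjoint of the result extends $A\to\Omega\Sigma N$ over $X$. Thus $u$ extends up to homotopy, and $\e X\leq JN$. By Lemmas \ref{L:james} and \ref{L:compress}, $\e X\leq N$.

By the exponential law, $K\wedge L$ is always both $K$-acyclic and $L$-acyclic. So in the remaining cases it is enough to prove $\e X\leq K$ or $\e X\leq L$. If $K$ is disconnected, the fibers have covering dimension $\leq0$ and therefore split with respect to every open cover. Lemma \ref{L:light} then gives $\e X\leq L$. If $L$ is disconnected, then $\dim Y\leq0$. A map $A\to K$ extends over a neighborhood of $A\cup f^{-1}(y)$, and this neighborhood contains $f^{-1}(U_y)$ for some open $U_y\ni y$. Taking a disjoint open refinement of $\{U_y\}$, we obtain $\e X\leq K$.
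\end{proof}

The projection along a compact factor is closed, so we have the following.

\begin{cor}\label{C:product}
If $F$ is compact, $Y$ is paracompact, $\e F\leq K$ and $\e Y\leq L$, then $\e(F\times Y)\leq K\wedge L$.
\end{cor}

\begin{cor}\label{C:cube}
Let $f\colon X\to Y$ be a closed map of paracompact spaces and $M$ a complex. Each of the following conditions implies $\e X\leq M$:
\begin{itemize}
\item[(a)] $\dim Y\leq m$ and $\e(\uin^m\times f^{-1}(y))\leq M$ for all $y\in Y$;
\item[(b)] $\dim f\leq m$ and $\e(\uin^m\times Y)\leq M$.
\end{itemize}
\end{cor}

\begin{proof}
For $m=0$ this is contained in Theorem \ref{T:smash}. Let $m\geq1$ and $X\neq\emptyset$. Then $\e\uin^m\leq M$, so $M$ is $(m-1)$-connected. Let $W$ be a complex homotopy equivalent to $\Omega^mM$. Passing to adjoints as above, we get $\e f\leq W$ in case (a) and $\e Y\leq W$ in case (b). In both cases $\e X\leq\Sigma^mW$ by Theorem \ref{T:smash}, and it remains to see that $M$ is $\Sigma^mW$-acyclic.

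If $W$ is disconnected, a $\Sigma^mW$-null space has no homotopy in degrees $\geq m$, so all maps from $M$ into it are null-homotopic. If $W$ is connected, then $M$ and $P_{\Sigma^mW}M$ are $m$-connected, and $\Omega^mP_{\Sigma^mW}M\simeq P_WW$ by \eqref{E:loop}. Since $P_WW$ is contractible, so is $P_{\Sigma^mW}M$.
\end{proof}

\section{Finite complexes}\label{S:finite}

For a complex $L$, let $\mathcal C_L$ be the class of nonempty compacta $Z$ with $\e Z\leq L$. We start with two groups of known results. For the first see \cite[Chapter 1]{fa} and \cite{bo}; part (c) is a theorem of Dror Farjoun and Smith \cite{fs} (see also \cite[Chapter 4]{fa}).

\begin{pro}\label{P:null}
Let $W$ be a connected complex.
\begin{itemize}
\item[(a)] The inclusion $N\subset P_WN$ has a functorial model on simplicial sets. Up to weak equivalence, $P_W$ preserves finite products and, if $W$ is finite, directed colimits.
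\item[(b)] A map of connected spaces with $W$-acyclic homotopy fiber becomes an equivalence after applying $P_W$. The homotopy fibers of $N\to P_WN$ are $W$-acyclic.
\item[(c)] If $N$ is $\Sigma W$-acyclic, then $P_{\Sigma^2W}N$ is weakly equivalent to a product of Eilenberg--MacLane complexes.
\end{itemize}
\end{pro}

Any two models of $P_WN$ are homotopy equivalent rel $N$, so Lemma \ref{L:compress} applies to the functorial one. In the next proposition, (a) is due to Dranishnikov \cite{dr1}, while (b) and (c) follow from Bockstein's theorem, inequalities and product formulas (see \cite{dr2}). We put $G_0=\Q$ and $G_p=\Z_{p^\infty}$ for a prime $p$.

\begin{pro}\label{P:bock}
Let $F$, $Z$ be nonempty compacta and $G$ an abelian group.
\begin{itemize}
\item[(a)] If $N$ is a connected complex and $\e Z\leq N$, then $\dim_{H_n(N)}Z\leq n$ for $n\geq1$. If $N$ is simply connected, then also $\dim_{\pi_n(N)}Z\leq n$.
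\item[(b)] We have $\dim_GZ\leq\dim_{\Z}Z$, and $\dim_{\Z/p^a}Z=\dim_{\Z/p}Z$ for $a\geq1$. If $G$ is a torsion group, then $\dim_GZ\leq\sup\dim_{\Z/p}Z$, the supremum being over the primes $p$ for which $G$ has $p$-torsion.
\item[(c)] If $G$ has an element of order $p$ (of infinite order, when $p=0$), then $\dim_G(F\times Z)\geq\dim_{G_p}F+\dim_{G_p}Z$.
\end{itemize}
\end{pro}

For finite complexes, the last assertion of Lemma \ref{L:compress} has a converse. Its proof is a variant of the inverse limit constructions of Dranishnikov and of Dydak and Walsh (see \cite{dr2}, \cite{dw}).

\begin{lem}\label{L:test}
Let $L$ be a finite complex. If $\e Z\leq N$ for all $Z\in\mathcal C_L$, then $N$ is $L$-acyclic.
\end{lem}

\begin{proof}
We may assume that $L$ is a polyhedron. Put $R=P_LN$. By Lemma \ref{L:compress}, $\e Z\leq R$ for all $Z\in\mathcal C_L$. We show that every map $g\colon\sphere^n\to R$, $n\geq0$, extends over the ball $Z_0$ bounded by $\sphere^n$.

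We build an inverse sequence of compact polyhedra $Z_j$ with piecewise linear bonding maps, and denote by $S_j\subset Z_j$ the preimage of $\sphere^n$. At step $j$ a subpolyhedron $A\subset Z_j$ and a piecewise linear map $u\colon A\to L$ are chosen. With $D$ the closure of $Z_j\setminus A$, we put
\[
Z_{j+1}=(D\times L)\cup\{(z,u(z)):z\in A\}\subset Z_j\times L.
\]
The bonding map $\pi$ is the first projection. Over the interior of $A$ the second projection coincides with $u\pi$.

Triangulate $Z_j$ so that $A$ and $S_j$ are subcomplexes and $D$ is a full subcomplex. The preimage of each simplex is then contractible or homotopy equivalent to $L$. Since $R$ is $L$-null, $\Map(Q,R)\to\Map(\pi^{-1}(Q),R)$ is a weak equivalence when $Q$ is a simplex. By gluing, the same holds for every subcomplex $Q$, in particular for $Z_j$ and $S_j$. Therefore, if the map $S_{j+1}\to R$ induced by $g$ extends over $Z_{j+1}$, then the map $S_j\to R$ extends over $Z_j$.

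The pairs $(A,u)$ are chosen as follows. By simplicial approximation, each $Z_i$ has a countable family of such pairs with this property: any map of a closed set $C\subset Z_i$ into $L$ is homotopic to $u|C$ for some pair with $C\subset\operatorname{Int}A$. We enumerate so that the pullback of every pair of every family is used at some step. Let $Z$ be the inverse limit. A map of a closed subset of $Z$ into $L$ factors, up to homotopy, through the image of this subset in some $Z_i$. So it extends over $Z$, and $Z\in\mathcal C_L$. Hence the map $\varprojlim S_j\to R$ induced by $g$ extends over $Z$. Then $S_j\to R$ extends over $Z_j$ for some $j$, and consequently $g$ extends over $Z_0$.
\end{proof}

For a finite connected complex $L$ and a prime $p$, let $m_p(L)$ be the least $i$ with $\widetilde H_i(L;\Z/p)\neq0$. Define $m_0(L)$ in the same way with rational coefficients. The value $\infty$ is allowed. If $m_0(L)$ is finite, the integral homology of $L$ in that degree has a summand $\Z$. If $m_p(L)$ is finite, the homology in that degree has a summand $\Z$ or $\Z/p^a$. So Proposition \ref{P:bock}(a),(b) and Lemma \ref{L:test} give the following well-known fact.

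\begin{cor}\label{C:EM}
Let $L$ be a finite connected complex, $G$ an abelian group and $n\geq1$. Then $K(G,n)$ is $L$-acyclic if $n\geq m_0(L)$, or if $G$ is a torsion group and $n\geq m_p(L)$ for every prime $p$ for which $G$ has $p$-torsion.
\end{cor}

We turn to spaces of extensions. When dealing with them, we replace the target complex $M$ by a homotopy equivalent metrizable $ANR$. For a compact pair $(B,B_0)$ and a map $g\colon B_0\to M$, the space of all extensions $B\to M$ of $g$ is again an $ANR$. Let $E(B,g)$ be its singular complex.

Suppose $(B,B_0)$ is the intersection of a downward directed family of compact pairs $(B^i,B_0^i)$, and $g^i\colon B_0^i\to M$ are compatible extensions of $g$. Then restriction gives a weak equivalence
\begin{equation}\label{E:cont}
\colim E(B^i,g^i)\longrightarrow E(B,g).
\end{equation}
Indeed, if all $B_0^i$ are empty, this map is a trivial Kan fibration, because $M$ is a neighborhood extensor for compact spaces. The general case follows by comparing the fibers of the Kan fibrations given by restriction to $B_0^i$ and to $B_0$. We shall apply \eqref{E:cont}, in particular, to a pair embedded in a Tychonoff cube $\uin^\Lambda$ and its \emph{polyhedral neighborhoods}. These are the neighborhoods $Q\times\uin^{\Lambda\setminus\Lambda'}$, where $\Lambda'$ is finite and $Q\subset\uin^{\Lambda'}$ is a compact polyhedron.

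\begin{lem}\label{L:stalk}
Let $L$ be a finite connected complex and $F$ a nonempty compact space with $\e(Z\times F)\leq M$ for all $Z\in\mathcal C_L$. Then $E(B,g)$ is $L$-acyclic for all closed $B_0\subset B\subset F$ and all $g\colon B_0\to M$. In particular, $M$ is $L$-acyclic. If $\dim F>0$, then $M$ is $\Sigma L$-acyclic.
\end{lem}

\begin{proof}
By the exponential law, the space of extensions of $g$ is nonempty and is an absolute extensor for every $Z\in\mathcal C_L$. So it is $L$-acyclic by Lemma \ref{L:test}. When $B$ is a point and $B_0$ is empty, this space is $M$.

If $\dim F>0$, take a connected closed set $B\subset F$ containing two distinct points $a$, $b$. Let $g$ be constant on $B_0=\{a,b\}$. Embed $B$ in $\uin^\Lambda$ and let $B^i$ run over its connected polyhedral neighborhoods. A function $\uin^\Lambda\to\uin$ sending $a$ to $0$ and $b$ to $1$ induces compatible maps $\Omega M\to E(B^i,g)$. Each of them has a left homotopy inverse, given by a path in $B^i$ from $a$ to $b$. Therefore $P_L\Omega M\to\colim P_LE(B^i,g)$ is injective on $\pi_0$ and on all homotopy groups. The colimit is weakly contractible by \eqref{E:cont} and Proposition \ref{P:null}(a). Thus $\Omega M$ is $L$-acyclic, and \eqref{E:loop} completes the proof.
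\end{proof}

The next proposition takes the place of property $C$. The essential point is that $r$ does not depend on $B$.

\begin{pro}\label{P:trunc}
Let $L$ be a finite connected complex and let $M$ be $\Sigma L$-acyclic. There is an integer $r$ such that $\pi_n(P_LE(B,g))=0$ for all $n>r$, all compact pairs $(B,B_0)$, all $g\colon B_0\to M$ and all base points.
\end{pro}

\begin{proof}
Suppose first that $m_0(L)<\infty$. Consider the finite spectra having a suspension which is the suspension spectrum of an $L$-acyclic finite complex. Acyclicity is preserved by suspensions, mapping cones and retracts. So, by the Freudenthal theorem, these spectra form a thick subcategory. By the thick subcategory theorem of Hopkins and Smith \cite{hs}, in its integral form \cite[Corollary 9.5]{ba}, a thick subcategory of finite spectra with a rationally nontrivial member contains the sphere spectrum. Hence all spheres of large dimension are $L$-acyclic, and the corresponding homotopy groups of every $L$-null space vanish.

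Now let $m_0(L)=\infty$. The set $\mathcal P$ of primes $p$ with $m_p(L)<\infty$ is finite, and $m_p(L)\leq d=\dim L$ for $p\in\mathcal P$. We show that $r=d$ works. By \eqref{E:cont} and Proposition \ref{P:null}(a), we may assume that $(B,B_0)$ is a polyhedral pair.

Attaching a cone over $\Sigma^iL$, $i\geq1$, changes neither $\pi_0$, nor $\pi_1$, nor homology with coefficients in $\Z[\mathcal P^{-1}]$. So every $\Sigma L$-acyclic space is simply connected and has $\mathcal P$-torsion homotopy groups. In particular, $M$ is equivalent to the finite product of its primary parts, which are $\Sigma L$-acyclic as retracts of $M$. Since $P_L$ preserves finite products, we may assume that all homotopy groups of $M$ are $p$-groups for a single $p\in\mathcal P$.

Write $T\langle n\rangle$ for the $n$-connected cover of a connected space $T$. Call $T$ \emph{good} if its higher homotopy groups are $\mathcal P$-torsion and $T\langle d\rangle$ is $L$-acyclic. For $n\geq d$ the fiber $K(\pi_{n+1}(T),n)$ of $T\langle n+1\rangle\to T\langle n\rangle$ is $L$-acyclic by Corollary \ref{C:EM}. So, by Proposition \ref{P:null}(b), $d$ can be replaced in this definition by any larger integer. Hence, among spaces with $\mathcal P$-torsion higher homotopy groups, goodness is invariant under maps which induce isomorphisms on all sufficiently high homotopy groups.

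\claim{1}{The components of $\Omega^jM$ are good for all $j\geq0$.}

Put $M_1=M$, and let $M_{k+1}$ be the homotopy fiber of $M_k\to R_k=P_{\Sigma^{k+1}L}M_k$. By Proposition \ref{P:null}(b),(c), $M_k$ is $\Sigma^kL$-acyclic and $R_k$ is a product of Eilenberg--MacLane complexes. The homotopy groups of $R_k$ are $\mathcal P$-torsion. Its factors of degree greater than $d+k$ are $\Sigma^{k+1}L$-null and, by Corollary \ref{C:EM}, $\Sigma^{k+1}L$-acyclic. So they are trivial. Thus each map $M_k\to M$ is an isomorphism on sufficiently high homotopy groups. By \eqref{E:loop}, $\Omega^jM_{j+d}$ is $\Sigma^dL$-acyclic. It is therefore $d$-connected and $L$-acyclic, hence good. The claim follows.

\claim{2}{Every component $T$ of $E(B,g)$ is good, and its homotopy groups are solvable $p$-groups.}

We add the simplices of $B$ to $B_0$ one at a time. Adding a $j$-simplex gives a fibration whose nonempty fibers are equivalent to $\Omega^jM$. The assertion about homotopy groups follows from the exact sequence. Let $T'$ be the component of the base under $T$; it is good by induction. The homotopy fiber of $T\langle d+1\rangle\to T'\langle d+1\rangle$ is $d$-connected, has $p$-torsion homotopy groups, and maps to $\Omega^jM$ by an isomorphism on high homotopy groups. By Claim 1 it is good, and so it is $L$-acyclic. By Proposition \ref{P:null}(b), $T\langle d+1\rangle$ is $L$-acyclic too.

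\medskip
Finally, let $m=m_p(L)$. The space $T\langle m-1\rangle$ is built by finitely many fibrations from $T\langle d\rangle$ and spaces $K(G,n)$, where $G$ is an abelian $p$-group and $n\geq m$. So it is $L$-acyclic. The $(m-1)$st Postnikov section of $T$ is built in the same way from such spaces $K(G,n)$ with $n<m$. These are $L$-null, because $\widetilde H^i(L;G)=0$ for $i<m$, and hence the section is $L$-null. By Proposition \ref{P:null}(b), it is equivalent to $P_LT$.
\end{proof}

\begin{thm}\label{T:finite}
Let $f\colon X\to Y$ be a closed map of paracompact spaces whose fibers have compact boundaries. Let $\e Y\leq L$, where $L$ is a finite complex. If $M$ is a complex with $\e(Z\times f^{-1}(y))\leq M$ for all $y\in Y$ and $Z\in\mathcal C_L$, then $\e X\leq M$.
\end{thm}

By Va\u{\i}n\v{s}te\u{\i}n's lemma \cite[4.4.16]{en}, the condition on the boundaries holds for every closed map of metrizable spaces.

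\begin{proof}
Taking a point for $Z$, we get $\e f\leq M$. The union $X_0$ of the boundaries of the fibers is closed, and $f|X_0$ has compact fibers. Suppose we know that $\e X_0\leq M$. Then a map of a closed set $A\subset X$ into $M$ extends over the closure of an open set $O\supset A\cup X_0$. It extends further over $X\setminus O$, which is a topological sum of closed subsets of fibers. So we may assume that all fibers are compact, and that $X\neq\emptyset$.

If $L$ is disconnected, then $\e Y\leq\sphere^0$ and Theorem \ref{T:smash} applies. Let $L$ be connected. If $\dim f=0$, then $\e X\leq L$ by Theorem \ref{T:smash}, and $\e X\leq M$ by Lemmas \ref{L:stalk} and \ref{L:compress}. Otherwise $M$ is $\Sigma L$-acyclic by Lemma \ref{L:stalk}. Replace $M$ by an $ANR$ and take $r$ from Proposition \ref{P:trunc}.

Let $g\colon A\to M$ be a locally compact map of a closed set $A\subset X$. As in \cite{cv} and \cite{bc}, we shall choose extensions over the fibers continuously in $y$. The choice is first made after applying $P_L$.

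Call an open set $U\subset Y$ \emph{small} if $g(A\cap f^{-1}(\overline U))$ lies in a compact set. Since $f$ is perfect, every point has a small neighborhood. For small $U$, let $B_U$ and $A_U$ be the closures in $\beta X$ of $f^{-1}(\overline U)$ and $A\cap f^{-1}(\overline U)$. Then $g$ determines a map $g_U\colon A_U\to M$. Consider the geometric realizations
\[
\mathcal F(U)=|E(B_U,g_U)|\ \subset\ \mathcal G(U)=|P_LE(B_U,g_U)|.
\]
Both have functorial restriction maps for $U'\subset U$. As $U$ runs over the small neighborhoods of $y$, the pairs $(B_U,A_U)$ intersect in $(f^{-1}(y),A\cap f^{-1}(y))$. So \eqref{E:cont}, Lemma \ref{L:stalk} and Proposition \ref{P:null}(a) imply:
\begin{itemize}
\item[$(*)$] $\mathcal G(U)\neq\emptyset$ for some small $U\ni y$; and for every small $U\ni y$, every map of a sphere into $\mathcal G(U)$ becomes null-homotopic in $\mathcal G(U')$ for some neighborhood $U'\subset U$ of $y$.
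\end{itemize}

Let $\{U_\alpha\}$ be a cover of $Y$ by small sets. For a simplex $\sigma$ of its nerve, let $\Delta^\sigma$ be the geometric simplex and $U_\sigma=\bigcap_{\alpha\in\sigma}U_\alpha$. A \emph{$k$-section} is a family of maps $s_\sigma\colon\Delta^\sigma\to\mathcal G(U_\sigma)$, $\dim\sigma\leq k$, such that, for $\tau\subset\sigma$, the map $s_\sigma|\Delta^\tau$ is $s_\tau$ followed by restriction. A $k$-section pulls back to any open refinement along a simplicial map of nerves.

\claim{1}{Some locally finite cover of $Y$ by small sets has an $\infty$-section.}

By $(*)$, some cover has a $0$-section. Suppose $\{U_\alpha\}$ has a $k$-section $s$. We may assume that this cover is locally finite. Take an open cover $\{V_\alpha\}$ with $\overline V_\alpha\subset U_\alpha$. By local finiteness and $(*)$, each $y$ has an open neighborhood $O_y$ such that:
\begin{itemize}
\item[(1)] $O_y\subset V_{\lambda(y)}$ for some index $\lambda(y)$;
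\item[(2)] if $y\in U_\alpha$, then $O_y\subset U_\alpha$, and otherwise $O_y\cap V_\alpha=\emptyset$;
\item[(3)] if $\dim\sigma=k+1$ and $y\in U_\sigma$, then the map $\partial\Delta^\sigma\to\mathcal G(U_\sigma)$ defined by $s$ becomes null-homotopic in $\mathcal G(O_y)$.
\end{itemize}
Pull $s$ back to $\{O_y\}$ along $\lambda$. Let $\{y_0,\dots,y_{k+1}\}$ be a simplex of the new nerve and $\sigma$ its image under $\lambda$. If $\dim\sigma\leq k$, then $s_\sigma$ extends the pullback over this simplex. Otherwise, $y_0\in U_\sigma$ by (1) and (2), and an extension exists by (3). Thus $\{O_y\}$ has a $(k+1)$-section.

After finitely many steps we obtain an $(r+1)$-section on a locally finite cover. By Proposition \ref{P:trunc}, it extends over all remaining simplices with no further refinement.

\claim{2}{The map $g$ extends over $X$.}

Take a cover $\{U_\alpha\}$ and a section $s$ from Claim 1. A partition of unity defines the sets $Y_\sigma$ and maps $\rho\colon Y_\sigma\to\Delta^\sigma$. Since $\e Y\leq L$, Lemma \ref{L:compress} gives, by induction over the simplices $\sigma$ of the nerve, homotopies $Y_\sigma\times\uin\to\mathcal G(U_\sigma)$ from $s_\sigma\rho$ to maps $h_\sigma\colon Y_\sigma\to\mathcal F(U_\sigma)$. We choose the homotopy for $\sigma$ so that on each $Y_\tau$, $\tau\subsetneq\sigma$, it is the homotopy for $\tau$ followed by restriction.

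A point of $\mathcal F(U)$ determines, continuously and naturally, a map $B_U\to M$ extending $g_U$. For $x\in X$ put
\[
\sigma(x)=\{\alpha:f(x)\in U_\alpha\},\qquad\overline g(x)=h_{\sigma(x)}(f(x))(x).
\]
If $x$ is close to $x_0$ and $\sigma=\sigma(x_0)$, then $f(x)\in U_\sigma\cap Y_\sigma$ and $\overline g(x)=h_\sigma(f(x))(x)$. Hence $\overline g$ is continuous, and it clearly extends $g$.
\end{proof}

We can now show that Theorem \ref{T:smash} is sharp for every pair of finite complexes. By Lemma \ref{L:compress}, condition (c) below makes the inequality $\e X\leq M$ a consequence of $\e X\leq K\wedge L$ for every paracompact $X$.

\begin{thm}\label{T:sharp}
Let $K$ and $L$ be finite complexes. These conditions on a complex $M$ are equivalent:
\begin{itemize}
\item[(a)] $\e X\leq M$ for every closed map $f\colon X\to Y$ of paracompact spaces with $\e f\leq K$ and $\e Y\leq L$;
\item[(b)] $\e(F\times Z)\leq M$ for all $F\in\mathcal C_K$ and $Z\in\mathcal C_L$;
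\item[(c)] $M$ is $(K\wedge L)$-acyclic.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{T:smash} and Lemma \ref{L:compress} give (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is obvious. Assume (b). If $K$ is disconnected, then $L$ is a retract of $K\wedge L$, and (c) follows from Lemma \ref{L:test}. The same argument works if $L$ is disconnected. So let both be connected, and put $R=P_{K\wedge L}M$. By Corollary \ref{C:product} and Lemma \ref{L:compress}, (b) holds with $R$ in place of $M$. Since $\uin$ belongs to $\mathcal C_K$ and to $\mathcal C_L$, Lemma \ref{L:stalk} shows that $R$ is both $\Sigma L$-acyclic and $\Sigma K$-acyclic. In particular, $R$ is simply connected.

The component of the constant map in $\Map_*(K,R)$ is $L$-null. By Proposition \ref{P:trunc}, it has only finitely many nonzero homotopy groups. Hence $\Map_*(K,\Omega^jR)$ is weakly contractible for large $j$, that is, the base component of $\Omega^jR$ is $K$-null. Proposition \ref{P:trunc}, now applied to $K$, shows that $R$ has only finitely many nonzero homotopy groups.

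Let $p$ be a prime or $0$. For every $i<m_p(K)$ there is $F\in\mathcal C_K$ with $\dim_{G_p}F>i$. For $i=0$ take $F=\uin$. For $i\geq1$ use Lemma \ref{L:test}, noting that $K(G_p,i)$ is $K$-null and not contractible. The same holds for $L$. Therefore, if $\pi_n(R)$ has an element of order $p$ (of infinite order, when $p=0$), Proposition \ref{P:bock}(a),(c) yields
\[
n\geq m_p(K)+m_p(L)=m_p(K\wedge L).
\]
By Corollary \ref{C:EM}, every $K(\pi_n(R),n)$ is $(K\wedge L)$-acyclic. By Proposition \ref{P:null}(b), so is $R$. Being also $(K\wedge L)$-null, $R$ is contractible.
\end{proof}

Let us finally explain why the finiteness assumptions are needed. Dranishnikov and Levin \cite{dl} constructed a map of compacta $f\colon X\to Y$ with $\dim X>n=\sup_y\dim(Y\times f^{-1}(y))$. Let $L$ be the wedge of $\sphere^{\dim Y}$ and the complexes $K(G,\dim_GY)$, where $G$ runs over the Bockstein groups. Then $\e Y\leq L$. Every $Z\in\mathcal C_L$ is finite-dimensional and has $\dim_GZ\leq\dim_GY$ for all $G$. Hence $\dim(Z\times f^{-1}(y))\leq n$ by the K\"unneth formula and Alexandroff's theorem. So Theorem \ref{T:finite} fails for this countable $L$ and $M=\sphere^n$.

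Next, let $K=K(\Z_{p^\infty},2)$, let $L$ be the Moore complex $\sphere^2\cup_pe^3$, and let $M=K(\Z_{p^\infty},4)$. Bockstein's product formula gives condition (b) of Theorem \ref{T:sharp}. By Theorem \ref{T:finite}, $\e X\leq M$ for every map of compacta $f\colon X\to Y$ with $\e f\leq K$ and $\e Y\leq L$. But $K\wedge L$ is $4$-connected, so $\e\uin^5\leq K\wedge L$, whereas $\e\uin^5\leq M$ is false. Thus, for infinite $K$, Theorem \ref{T:finite} may give more than Theorem \ref{T:smash}. We do not determine the best bound when $L$ is infinite.

\end{document}
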